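# Local volume determines the minimax rate of density estimation on tame domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a singular boundary point, a density cannot be estimated faster than a rate computed from the volumes of small neighbourhoods of the point. For smoothness greater than one, this rate is known to be attainable under geometric hypotheses and unattainable on some domains. We prove that it is the minimax rate at every point of every domain definable in an o-minimal structure, in every dimension and for every smoothness. This covers all semialgebraic and subanalytic domains, as well as cusps of infinite order. The proof rests on a Remez inequality for shrinking neighbourhoods whose constants depend only on the dimension and the degree. We then show that the domain need not be known. If the local volume decays polynomially and the density is positive at the target, an estimator that uses only the smoothness attains the known-domain minimax rate. A second estimator also adapts to the smoothness, with a logarithmic loss that cannot be avoided.

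## 1. Introduction

**The volume law.** Let $f$ be a density of smoothness $s$ on a domain $\mathcal D\subset\mathbb R^d$, and suppose that $f(t)$ is to be estimated from $n$ independent observations. Write $V_h$ for the volume of the part of $\mathcal D$ within distance $h$ of $t$. A bump of width $h$ and height $h^s$ cannot be reliably detected while $nh^{2s}V_h$ stays bounded. Hence no estimator improves on
$$
\rho_n(s)=h_n^s,\qquad\text{where}\quad nh_n^{2s}V_{h_n}=1 .
$$
We say that the *volume law* holds when $\rho_n(s)$ is the minimax rate. For $s\le1$, a local average attains this rate on any domain. For $s>1$, an estimator must cancel polynomial terms with signed weights, and a thin domain may leave no room for them.

Gaïffas (2005) obtained the analogous law for univariate regression with a regularly varying design. Bertin, Klutchnikoff and Ouimet (2025) proved it on simple domains, and on planar polynomial sectors for $s\le 1$. The closest work is Bertin and Klutchnikoff (2026), cited below as BK. They prove the law when $V_h$ is comparable to a power of $h$ and a pointwise Bernstein–Markov inequality holds. They derive both hypotheses from a tangent cone condition, and treat one exponential cusp by a separate construction. They also exhibit a ladder-shaped domain on which the law fails. This leaves open whether it can fail at a singularity described by finitely many algebraic, analytic or exponential inequalities. We show that it cannot.

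**A Remez inequality on tame sets.** Call a domain *tame* if it is definable in an o-minimal structure. Our main geometric result, Theorem 3.1, states that for all small $h$ and all polynomials $p$ of degree at most $m$,
$$
\mathrm{Leb}\{u:\ t+u\in\mathcal D,\ \|u\|\le 2h,\ |p(u)|\ge c\,|p(0)|\}\ \ge\ c\,V_h .
$$
The constant $c>0$ depends only on $d$ and $m$. There is no condition on the decay of $V_h$, and no tangent object is required.

The difficulty is that the volumes of a definable family need not be definable in the same structure, so the usual finiteness theorems do not apply to them. We replace comparisons of volumes by inclusions between rearranged sets, which are definable. This reduces the inequality to one-parameter families of polynomials, where it follows from an extrapolation argument.

**Minimax rates.** By duality, the inequality yields kernels that reproduce polynomials, are bounded in $L^1$, and have height of order $1/V_h$. The volume law follows at every point of every tame domain (Theorem 4.3). It holds both for the pointwise classes of BK and for classical Hölder classes. On a subanalytic domain the rate is always
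$$
\{n(\log n)^{\theta}\}^{-s/(2s+\lambda)},
$$
with a rational $\lambda$ and an integer $\theta$ that do not depend on $s$. We also show that, on tame domains, the pointwise Bernstein–Markov hypothesis of BK holds exactly when the volume decays polynomially.

**Unknown domains.** The results of BK require the domain. In one dimension, Cattaneo, Jansson and Ma (2020) estimate a density without knowing the endpoints of its support, and Bertin, Klutchnikoff and Ouimet (2025) discuss unknown convex domains. We treat arbitrary tame singularities. Such a domain can be learned locally with volume error $n^{-1+\varepsilon}$, and the Remez inequality survives a perturbation of this size. When the volume decays polynomially and $f(t)$ is bounded below, ignorance of the domain therefore costs nothing in the rate (Theorem 4.6). Ignorance of both the domain and the smoothness costs the replacement of $n$ by $n/\log n$, and this is optimal (Corollary 4.8).

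**Related work.** Donoho and Liu (1991) and Polyanskiy and Wu (2019) express the minimax risk of a linear functional over a convex class through a modulus of continuity. Our known-domain result evaluates this modulus on tame domains.

The Remez inequality of Brudnyi and Ganzburg (1973), applied to the neighbourhood inside its cube, loses a factor $(h^d/V_h)^m$. Polynomial and quasianalytic inequalities on sets with cusps appear in Pawłucki and Pleśniak (1986), Pierzchała (2015) and Rainer (2026). To our knowledge, they do not give a constant that is uniform over shrinking neighbourhoods.

Several of our tools are classical. The rearrangement is a one-sided Steiner symmetrisation; see Maříková and Shiota (2015) for other ways of comparing volumes of definable sets. The extrapolation is a form of the E-algorithm of Håvie (1979) and Brezinski (1980). The domain estimator follows the minimum-volume and entropy methods of Korostelev and Tsybakov (1993) and Dudley (1974). The selection rule is that of Lepski (1991), in the version of Goldenshluger and Nemirovski (1997). The lower bounds use the argument of Brown and Low (1996).

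**Organisation of the paper.** Section 2 sets out the model and the facts on tame sets that we use. Section 3 contains the geometric results and Section 4 the statistical ones. Section 5 gives examples, an extension to sets of lower dimension, and the limits of the theory. All proofs are in Appendices A–D.

## 2. Framework

### 2.1. Domain, neighbourhood and risk

Throughout, $\|\cdot\|$ is the sup norm on $\mathbb R^d$ and $\Delta=[-1,1]^d$. As in BK, the domain $\mathcal D$ is the closure of a nonempty open set, and $t\in\mathcal D$ and $h^*>0$ are fixed. Put
$$
\mathcal V_h=(\mathcal D-t)\cap h\Delta,\qquad V_h=\mathrm{Leb}(\mathcal V_h).
$$
The function $V_h$ is positive, continuous, nondecreasing and at most $(2h)^d$. For large real $x$, let $h_x$ be the unique solution of $xh^{2s}V_h=1$, and set $\rho_x(s)=h_x^s$.

The observations $X_1,\dots,X_n$ are i.i.d. with a density $f$ that vanishes outside $\mathcal D$. The risk of an estimator $\tilde f$ of $f(t)$ is
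$$
R_n(\tilde f,f)=\bigl(\mathsf E_f\{\tilde f-f(t)\}^2\bigr)^{1/2}.
$$
Constants in $\lesssim$, $\gtrsim$ and $\asymp$ may depend on $\mathcal D,t,h^*$, the class and the tuning parameters, but not on $n$ or $f$. The same applies to the threshold in "for large $n$".

### 2.2. Smoothness classes

Let $\mathcal P_m$ denote the polynomials of total degree at most $m$, and put $m(s)=\lceil s\rceil-1$. A density belongs to $\Sigma(s,L)$ if, for some $q\in\mathcal P_{m(s)}$,
$$
|f(t+u)-q(u)|\le L\|u\|^s,\qquad u\in\mathcal V_{h^*}.
$$
This is the class used in BK. Note that $q(0)=f(t)$.

A density belongs to the Hölder class $\mathcal H(s,L)$ if $f(t+\cdot)$ agrees on $\mathcal V_{h^*}$ with a function $g\in C^{m(s)}(\mathbb R^d)$ such that
$$
|g(v)-T_ug(v)|\le L\|v-u\|^s,\qquad u,v\in\mathbb R^d,
$$
where $T_ug$ is the Taylor polynomial of degree $m(s)$ at $u$. Clearly $\mathcal H(s,L)\subset\Sigma(s,L)$. A subscript $b$ on either class adds the constraint $f(t)\ge b$.

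**Lemma 2.1 (Uniform bounds).** *There is $F<\infty$ such that every $f\in\Sigma(s,L)$ and its polynomial $q$ satisfy $|q|\le F$ on $h^*\Delta$ and*
$$
f(t+u)\le F,\qquad |f(t+u)-f(t)|\le F\|u\|^{s\wedge1},\qquad u\in\mathcal V_{h^*}.
$$

### 2.3. Tame domains

An *o-minimal structure* is a collection of subsets of the spaces $\mathbb R^N$, called *definable*. It contains the semialgebraic sets and is closed under Boolean operations, products and projections. Its members in $\mathbb R$ are finite unions of points and intervals. A map, or a family of sets indexed by real parameters, is definable when its graph is.

**Definition 2.2.** The domain is *tame at $t$* if, for some $r>0$, the set $\mathcal V_r$ is definable in some o-minimal structure.

Semialgebraic and subanalytic domains are tame at every point. So is every domain defined by a finite formula involving polynomials, $\exp$, $\log$, real powers and analytic functions restricted to compact boxes (van den Dries, Macintyre and Marker, 1994).

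We use the following facts. For (T1)–(T4), see van den Dries (1998). Fact (T5) is the o-minimal Yomdin–Gromov theorem of Pila and Wilkie (2006, Theorem 2.3).

- **(T1)** A set described from definable sets by a first-order formula is definable. A definable subset of $(0,\infty)$ that accumulates at $0$ contains an interval $(0,r)$.
- **(T2)** A definable function on $(0,r)$ is monotone on some $(0,r')$.
- **(T3)** A definable family of nonempty sets has a definable selection.
- **(T4)** In a definable family of subsets of $\mathbb R$, the number of connected components is bounded. The boundary of a definable subset of $\mathbb R^d$ has dimension less than $d$.
- **(T5)** For each $\ell\ge1$, a bounded definable set of dimension $k$ is the union of the images of finitely many definable $C^\ell$ maps on $(0,1)^k$ whose derivatives up to order $\ell$ are bounded.

## 3. Polynomial stability on tame domains

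### 3.1. The local Remez inequality

**Theorem 3.1 (Local Remez inequality).** *For all $d,m\ge1$ there is $c=c(d,m)\in(0,1)$ with the following property. If $\mathcal D$ is tame at $t$, there is $h_0\in(0,h^*/2]$ such that*
$$
\mathrm{Leb}\{u\in\mathcal V_{2h}:|p(u)|\ge c|p(0)|\}\ge cV_h
\qquad\text{for all }p\in\mathcal P_m,\ 0<h\le h_0 .
$$

Some enlargement of the neighbourhood is necessary. On the cusp $0\le y\le e^{-1/x}$, the polynomial $1-x/h$ is close to zero on almost all of $\mathcal V_h$.

### 3.2. Bounded reproducing kernels

Fix $m\ge1$, let $c$ be as in Theorem 3.1, and put $B=2/c^2$.

**Definition 3.2.** Let $E\subset\mathbb R^d$ be bounded and measurable, and let $v>0$. A *kernel of level $v$ on $E$* is a function $K$ that vanishes outside $E$ and satisfies
$$
\int Kp=p(0)\quad(p\in\mathcal P_m),\qquad \|K\|_1\le B,\qquad\|K\|_\infty\le B/v .
$$

**Proposition 3.3 (Existence of kernels).** *Suppose that $\mathrm{Leb}\{u\in E:|p(u)|\ge c|p(0)|\}\ge cv/2$ for every $p\in\mathcal P_m$. Then $E$ carries a kernel of level $v$. In particular, if $\mathcal D$ is tame at $t$ and $h\le h_0$, then $\mathcal V_{2h}$ carries a kernel of level $V_h$.*

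The $L^1$ bound controls the bias, and the two bounds together control the variance. The sup bound also gives exponential concentration, for which BK need a uniform Bernstein–Markov inequality.

### 3.3. The volume exponent

The pointwise Bernstein–Markov condition $\mathbf{PBM}_m$ of BK requires
$$
p(0)^2\le \frac{C}{V_h}\int_{\mathcal V_h}p^2\qquad\text{for all }p\in\mathcal P_m,\ 0<h\le h^*.
$$

**Proposition 3.4 (Volume exponent).** *Let $\mathcal D$ be tame at $t$.*

*(a) The limit $\lambda=\lim_{h\to0}\log V_h/\log h$ exists in $[d,\infty]$.*

*(b) The following are equivalent: $\lambda<\infty$; $V_{2h}\lesssim V_h$ for small $h$; $\mathbf{PBM}_m$ holds for every $m$.*

*(c) If $\mathcal D$ is subanalytic, then $V_h\sim Ch^\lambda\{\log(1/h)\}^\theta$ with $C>0$, $\lambda$ rational and $\theta$ a nonnegative integer.*

Part (c) is a consequence of the theorem of Comte, Lion and Rolin (2000).

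## 4. Main results

### 4.1. Known domain: minimax bounds

**Proposition 4.1 (Upper bound).** *Let $\mathcal D$ be tame at $t$, let $s\le m+1$ and $h\le h_0$, and let $K$ be a kernel of level $V_h$ on $\mathcal V_{2h}$. Then $\tilde f=n^{-1}\sum_iK(X_i-t)$ satisfies*
$$
\sup_{f\in\Sigma(s,L)}R_n(\tilde f,f)\le B\bigl\{L(2h)^s+\sqrt{F/(nV_h)}\bigr\}.
$$

The lower bounds hold on every domain. Put $a=1/V_{h^*}$ and $f_0=a\mathbf 1_{t+\mathcal V_{h^*}}$. This density belongs to every $\mathcal H_a(s,L)$.

**Proposition 4.2 (Lower bounds).** *Let $s,L>0$.*

*(a) For large $n$, every estimator satisfies $\sup_{f\in\mathcal H_a(s,L)}R_n(\tilde f,f)\gtrsim\rho_n(s)$.*

*(b) Fix $\gamma>0$. For large $n$, every estimator with $R_n(\tilde f,f_0)\le n^{-\gamma}\rho_{n/\log n}(s)$ satisfies*
$$
\sup_{f\in\mathcal H_a(s,L)}R_n(\tilde f,f)\gtrsim\rho_{n/\log n}(s).
$$

Taking $h=h_n$ in Proposition 4.1 gives the volume law.

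**Theorem 4.3 (Minimax rate).** *Let $\mathcal D$ be tame at $t$. For all $s,L>0$ and large $n$,*
$$
\inf_{\tilde f}\sup_{f\in\mathcal H(s,L)}R_n(\tilde f,f)\ \asymp\ \inf_{\tilde f}\sup_{f\in\Sigma(s,L)}R_n(\tilde f,f)\ \asymp\ \rho_n(s).
$$

Solving for $h_n$ with Proposition 3.4 makes the rate explicit.

**Corollary 4.4.** *At a tame point the minimax rate is $n^{-s/(2s+\lambda)+o(1)}$, the exponent being zero when $\lambda=\infty$. At any point of a subanalytic domain it is of exact order $\{n(\log n)^\theta\}^{-s/(2s+\lambda)}$.*

When $\lambda<\infty$, Proposition 3.4(b) and the risk bound of BK (Proposition 2.4) show that their scalar-bandwidth local polynomial estimator attains this rate.

### 4.2. A procedure for unknown domains

The construction below uses only $t$, $d$ and $m$. The first $n_1=\lfloor n/2\rfloor$ observations estimate the neighbourhoods, and the other $n_2=n-n_1$ estimate the density. Radii and levels both range over
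$$
\mathcal G_n=\{2^{-j}:j\ge0,\ 2^{-j}\ge1/n\}.
$$

**Dictionary.** For $k\ge1$, let $\mathcal A_k$ be the family of sets
$$
\bigcup_{i=1}^kP_i(\Delta)+\delta\Delta .
$$
Here the $P_i:\mathbb R^d\to\mathbb R^d$ are polynomial maps of degree at most $k$. Their coefficients and $\delta\ge0$ lie in $2^{-k}\mathbb Z\cap[-2^k,2^k]$. Counting parameters gives $\log\#\mathcal A_k\le C_dk^{d+2}$. Set
$$
\mathrm{pen}(k)=k^{d+2}(\log n)^2/n .
$$

**Estimated neighbourhoods.** For $r\in\mathcal G_n$, consider the pairs $(k,A)$ such that $A\in\mathcal A_k$ contains every point $X_i-t$, $i\le n_1$, that lies in $r\Delta$. Such pairs exist because $\Delta\in\mathcal A_1$. Choose one minimising
$$
\mathrm{Leb}(A\cap r\Delta)+\mathrm{pen}(k),
$$
and let $\hat E_r=A\cap r\Delta$.

**Candidate estimators.** For $v\in\mathcal G_n$, let $\hat r(v)$ be the smallest $r\in\mathcal G_n$ for which $\hat E_r$ carries a kernel of level $v$, and let $K_v$ be such a kernel. If there is none, put $\hat r(v)=\infty$ and $K_v=0$. Define
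$$
\hat f_v=\frac1{n_2}\sum_{i>n_1}K_v(X_i-t),\qquad
\hat S_v=\frac1{n_2}\sum_{i>n_1}|K_v(X_i-t)| .
$$
All choices follow fixed rules. Only countably many sets can occur, so these quantities are measurable.

**Proposition 4.5 (Learning the neighbourhoods).** *Let $\mathcal D$ be tame at $t$, and let $s,L,b>0$. There is $r_0\in(0,1\wedge h^*]$ such that, for every $\varepsilon>0$, large $n$ and every $f\in\Sigma_b(s,L)$, with probability at least $1-n^{-5}$,*
$$
\mathrm{Leb}(\hat E_r\,\triangle\,\mathcal V_r)\le n^{\varepsilon-1}\qquad\text{for all }r\in\mathcal G_n,\ r\le r_0 .
$$

### 4.3. Unknown domain and known smoothness

Take $m\ge m(s)$, and let $\tilde v$ minimise $\hat r(v)^s+(nv)^{-1/2}$ over $\mathcal G_n$. Let $\hat f^{(s)}$ be $\hat f_{\tilde v}$ truncated to $[0,n]$.

**Theorem 4.6 (Minimax rate without the domain).** *For every domain that is tame at $t$ with $\lambda<\infty$, all $L,b>0$ and large $n$,*
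$$
\sup_{f\in\Sigma_b(s,L)}R_n(\hat f^{(s)},f)\lesssim\rho_n(s).
$$

For $b\le a$, Proposition 4.2(a) shows that an estimator given $\mathcal D$ can do no better. In particular, a single estimator is rate optimal on all subanalytic domains.

### 4.4. Oracle inequality and adaptive upper bound

Fix $\kappa\in(0,1)$, and keep only the levels $v\in\mathcal G_n$ with $v\ge n^{\kappa-1}$. For these levels set
$$
\sigma_v=\sqrt{\frac{\log n}{nv}},\qquad
\hat\tau_v=7\sqrt{B(1+\hat S_v)}\,\sigma_v,\qquad
I_v=[\hat f_v-\hat\tau_v,\ \hat f_v+\hat\tau_v].
$$
Let $\hat v$ be the largest retained level for which $\bigcap_{v\le\hat v}I_v$ is nonempty. Let $\hat f$ be the midpoint of this intersection, truncated to $[0,n]$. This estimator depends on neither $\mathcal D$, $s$, $L$ nor $b$.

**Theorem 4.7 (Oracle inequality).** *Let $\mathcal D$ be tame at $t$, $0<s\le m+1$ and $L,b>0$. For large $n$,*
$$
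\sup_{f\in\Sigma_b(s,L)}R_n(\hat f,f)\lesssim
\Psi_n:=\inf\Bigl\{h^s+\sqrt{\frac{\log n}{nV_h}}\ :\ 0<h\le h^*,\ V_h\ge2n^{\kappa-1}\Bigr\}.
$$

**Corollary 4.8 (Optimal adaptive rate).** *Suppose in addition that $\lambda<\infty$ and $\kappa<2s/(2s+\lambda)$. Then*
$$
\sup_{f\in\Sigma_b(s,L)}R_n(\hat f,f)\lesssim\rho_{n/\log n}(s).
$$
*Conversely, let $s'>s$ and $L'>0$. Any estimator, even one that uses $\mathcal D$, whose maximal risk over $\mathcal H_a(s',L')$ is $O(\rho_{n/\log n}(s'))$ has maximal risk $\gtrsim\rho_{n/\log n}(s)$ over $\mathcal H_a(s,L)$.*

## 5. Examples and limits of the theory

### 5.1. Three singular points

In each example $t$ is the origin.

**Two horns.** Let
$$
\mathcal D=\{0\le x\le1,\ 0\le y\le x^2\}\cup\{0\le y\le1,\ 0\le x\le y^3\}.
$$
Then $V_h\sim h^3/3$. The polynomial $y/h$ has supremum $1$ on $\mathcal V_h$ and mean square $O(h)$. The uniform Bernstein–Markov condition of BK therefore fails, and so does their tangent cone condition. Corollary 4.8 still gives the optimal adaptive rate $(\log n/n)^{s/(2s+3)}$.

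**A logarithmic factor.** Let
$$
\mathcal D=\{0\le x\le1,\ 0\le y\le x,\ 0\le z\le x,\ yz\le x^3\}.
$$
The section at $x$ has area $x^3\{1+\log(1/x)\}$, so $V_h\sim\frac14h^4\log(1/h)$. No power law holds, and the minimax rate is $(n\log n)^{-s/(2s+4)}$.

**Curved cusps of infinite order.** For $\alpha>0$, let $\mathcal D$ be the closure of
$$
\{0<x<1/4,\ g(x)<y<g(x)+\exp(-x^{-\alpha})\},
$$
where, for instance, $g=0$ or $g(x)=x/\log(1/x)$. Then $\log(1/V_h)\sim h^{-\alpha}$, and the minimax rate is $(\log n)^{-s/\alpha}$. The case $g=0$, $\alpha=1$ is Theorem 6.3 of BK. Taking $h=\{\frac12(1-\kappa)\log n\}^{-1/\alpha}$ in Theorem 4.7 shows that $\hat f$ attains this rate over $\Sigma_b(s,L)$ for $s\le m+1$. Here neither the unknown domain nor the unknown smoothness affects the rate.

### 5.2. Sets of lower dimension

The volume law also covers singular curves and surfaces, including networks.

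**Proposition 5.1.** *Let $M\subset\mathbb R^d$ be a bounded definable set of dimension $k\ge1$. Let $\mu$ be the $k$-dimensional Hausdorff measure on $M$, and let $t\in\operatorname{supp}\mu$. Theorem 4.3 holds for densities with respect to $\mu$, with $\mathcal V_h=(\operatorname{supp}\mu-t)\cap h\Delta$ and $V_h=\mu(t+h\Delta)$.*

### 5.3. Limits

Tameness cannot be dropped from Theorem 4.3. On the ladder of BK, their Proposition 7.1 gives $\rho_n(s)\lesssim n^{-s/(2s+2+\nu)}$ along a subsequence, where $\nu>0$ is the parameter of the ladder. For $1<s\le2$, their Theorem 7.4 shows that the minimax risk over $\Sigma(s,L)$ exceeds this power by a diverging factor. Tameness is not necessary either, since the tangent cone condition of BK admits some non-definable domains.

Our statements are asymptotic for a fixed domain and target. We make no claim that $h_0$ is uniform in $t$. The estimators of Section 4.2 search a very large dictionary, and we do not know whether an efficient algorithm achieves the same rates.

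## Appendix A. Proofs of Section *Framework*

### A.1. Proof of Lemma 2.1

We follow the proof of Lemma 2.2 in BK. Since $f$ is a density,
$$
\int_{\mathcal V_{h^*}}|q|\le1+L(h^*)^sV_{h^*}.
$$
The left side is a norm on the finite-dimensional space $\mathcal P_{m(s)}$, so the coefficients of $q$ are bounded uniformly over the class. The three bounds follow from this and from $|f(t+u)-q(u)|\le L\|u\|^s$. ∎

## Appendix B. Proofs of Section *Polynomial stability on tame domains*

### B.1. Proof of Theorem 3.1

Fix an o-minimal structure. For a bounded definable set $A\subset\mathbb R^N$, let $S_iA$ be obtained by replacing each section of $A$ in the $i$th direction by the interval $(0,l)$, where $l$ is the length of that section. Put
$$
A^*=S_N\cdots S_1A\subset(0,\infty)^N .
$$

**Lemma B.1 (Rearrangement).** *We have $\mathrm{Leb}(A^*)=\mathrm{Leb}(A)$. If $y\in A^*$ and $0<y_i'\le y_i$ for all $i$, then $y'\in A^*$. If $(A_z)$ is a definable family of subsets of a fixed bounded set, so is $(A_z^*)$.*

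*Proof.* Each $S_i$ preserves volume by Fubini's theorem, and $S_iA$ is closed under decreasing the $i$th coordinate within $(0,\infty)$. A later operation $S_j$ keeps this property, because decreasing the $i$th coordinate enlarges the section in direction $j$.

By (T4), the sections of a definable family are unions of boundedly many intervals and points. Their endpoints, and hence their lengths, are definable functions of the parameters. The lengths are uniformly bounded. ∎

**Lemma B.2 (Almost monotonicity).** *Let $(A_h)_{0<h<r}$ be a definable family of subsets of a fixed bounded set. Let $\vartheta\in(0,1)$ and $\varrho\ge1$. Then $\vartheta A_h^*\subset A_{\varrho h}^*$ for all small $h$.*

*Proof.* Otherwise (T1) and (T3) give a definable map $y(h)$ such that, for all small $h$,
$$
y(h)\in A_h^*,\qquad \vartheta y(h)\notin A_{\varrho h}^* .
$$
Each coordinate $y_i$ is positive and bounded, and it is monotone near $0$ by (T2). If it is nondecreasing, then $y_i(\varrho h)\ge y_i(h)$. If it is nonincreasing, it has a finite positive limit at $0$, so $y_i(\varrho h)/y_i(h)\to1$.

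In both cases $\vartheta y_i(h)\le y_i(\varrho h)$ for small $h$. Since $y(\varrho h)\in A^*_{\varrho h}$, Lemma B.1 gives $\vartheta y(h)\in A^*_{\varrho h}$, a contradiction. ∎

We now fix the constants. Let $J=\binom{m+d}{d}-1$ be the number of nonconstant monomials in $\mathcal P_m$, and set
$$
\varrho=2^{1/J},\qquad
\Gamma=\Bigl(\frac{1+\varrho^{-1/2}}{1-\varrho^{-1/2}}\Bigr)^J,\qquad
c=\frac1{2\Gamma}.
$$
Note that $\Gamma\ge2^J\ge J+1$.

**Lemma B.3 (Extrapolation).** *Let $h\mapsto p_h\in\mathcal P_m$ be definable on $(0,r)$, with $p_h(0)=1$. For all small $h$ and every $u\in h\Delta$,*
$$
\max_{0\le j\le J}|p_{\varrho^jh}(u)|\ge c .
$$

*Proof.* Write $p_h(u)=1+\sum_{k=1}^J\varphi_k(h)u^{\alpha_k}$, where $|\alpha_k|\ge1$. We construct linear operators $T_1,\dots,T_J$ on germs of definable functions at $0^+$. Suppose that $T_1,\dots,T_{k-1}$ have been chosen, and put $\psi=T_{k-1}\cdots T_1\varphi_k$. By (T1), one of two cases occurs.

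If $|\psi(h)|\le h^{-3/4}$ for all small $h$, let $T_k$ be the identity.

Otherwise $|\psi(h)|>h^{-3/4}$ for all small $h$, and $\psi$ has constant sign near $0$. The function $h^{1/2}|\psi(h)|$ tends to infinity as $h\to0$, so it is nonincreasing near $0$ by (T2). Hence
$$
\epsilon(h):=\frac{\psi(\varrho h)}{\psi(h)}\in(0,\varrho^{-1/2}] .
$$
Define
$$
(T_kg)(h)=\frac{g(\varrho h)-\epsilon(h)g(h)}{1-\epsilon(h)},
$$
so that $T_k\psi=0$.

Every $T_k$ fixes constants and preserves the property of being $O(h^{-3/4})$. Thus $T=T_J\cdots T_1$ satisfies $T\varphi_k=O(h^{-3/4})$ for every $k$. By induction on the number of factors,
$$
(Tg)(h)=\sum_{j=0}^Jw_j(h)g(\varrho^jh),\qquad\sum_jw_j(h)=1,\qquad\sum_j|w_j(h)|\le\Gamma .
$$
For $u\in h\Delta$ and $h\le1$ we have $|u^{\alpha_k}|\le h$. Therefore, uniformly in such $u$,
$$
\sum_{j=0}^Jw_j(h)p_{\varrho^jh}(u)=1+\sum_{k=1}^J(T\varphi_k)(h)u^{\alpha_k}=1+O(h^{1/4}).
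$$
This is at least $1/2$ for small $h$, so one of the values $|p_{\varrho^jh}(u)|$ is at least $1/(2\Gamma)$. ∎

We prove the theorem in a more general form, which is used again in Appendix D. Let $Y\subset\mathbb R^N$ be bounded and definable, and let $\pi:Y\to\mathbb R^d$ be definable. Let $\mu$ be the image under $\pi$ of Lebesgue measure on $Y$. We show that, for all small $h$ and all $p\in\mathcal P_m$,
$$
\mu\{u\in h\Delta:|p(u)|\ge c|p(0)|\}\ge c\,\mu(\tfrac h2\Delta).\tag{B.1}
$$
Theorem 3.1 is the case where $Y=\mathcal V_r$ and $\pi$ is the identity. Since (B.1) is trivial when $p(0)=0$, we consider only polynomials with $p(0)=1$.

**Part (a). A definable sufficient condition.** Put $\vartheta=2^{-1/N}$ and $a_j=\varrho^j/2\in[1/2,1]$ for $0\le j\le J$. Define
$$
Y(h)=\{y\in Y:\|\pi(y)\|\le h\},\qquad
G(h,p)=\{y\in Y(h):|p(\pi(y))|\ge c\}.
$$
Call $(h,p)$ *certified* if there are $p^0,\dots,p^J\in\mathcal P_m$ such that
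$$
Y(h/2)\subset\bigcup_{j=0}^JG(a_jh,p^j)
\qquad\text{and}\qquad
\vartheta\,G(a_jh,p^j)^*\subset G(h,p)^*\quad(0\le j\le J).\tag{B.2}
$$
By Lemma B.1 and (T1), the certified pairs form a definable set. For a certified pair,
$$
\mathrm{Leb}\,Y(h/2)\le\sum_{j=0}^J\mathrm{Leb}\,G(a_jh,p^j)^*
\le(J+1)\vartheta^{-N}\,\mathrm{Leb}\,G(h,p)\le c^{-1}\,\mathrm{Leb}\,G(h,p),
$$
which is (B.1).

**Part (b). Every pair with small $h$ is certified.** Suppose not. By (T1) and (T3), there is a definable map $h\mapsto p_h$ on some interval $(0,r)$ such that no pair $(h,p_h)$ is certified. We check (B.2) for $(h,p_h)$ with $p^j=p_{a_jh}$.

Let $y\in Y(h/2)$. Lemma B.3, applied at $h/2$, gives an index $j$ with $|p^j(\pi(y))|\ge c$. Since also $\|\pi(y)\|\le h/2\le a_jh$, we have $y\in G(a_jh,p^j)$. This proves the first inclusion for small $h$.

Next apply Lemma B.2 to the family $A_h=G(h,p_h)$ with ratio $1/a_j$. It gives $\vartheta A^*_{a_jh}\subset A_h^*$ for small $h$, which is the second inclusion.

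Thus $(h,p_h)$ is certified for small $h$, a contradiction. ∎

### B.2. Proof of Proposition 3.3

The set
$$
\mathcal K=\{K\in L^2(E):\|K\|_1\le B,\ \|K\|_\infty\le B/v\}
$$
is convex, closed and bounded, hence weakly compact. The functionals $p\mapsto\int Kp$, $K\in\mathcal K$, therefore form a compact convex subset of the dual of $\mathcal P_m$. If evaluation at $0$ is not among them, separation gives $p\in\mathcal P_m$ with
$$
p(0)>\int Kp\qquad\text{for all }K\in\mathcal K .
$$
Choose $G\subset E$ of measure exactly $cv/2$ on which $|p|\ge c|p(0)|$, and put $K=(B/v)\operatorname{sign}(p)\mathbf 1_G$. Then $K\in\mathcal K$ and $\int Kp\ge Bc^2|p(0)|/2=|p(0)|$, a contradiction.

The last assertion follows from Theorem 3.1. ∎

### B.3. Proof of Proposition 3.4

For small $h$, the sets $\mathcal V_h^*$ form a definable family of subsets of $(0,1)^d$.

**Part (a). Existence of the exponent.** The function $\omega(h)=\sup\{y_1\cdots y_d:y\in\mathcal V_h^*\}$ is definable and positive. The set $\mathcal V_h^*$ contains the box below each of its points, and it is contained in $\{y\in(0,1)^d:y_1\cdots y_d\le\omega(h)\}$. Hence
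$$
\omega(h)\le V_h\le\omega(h)\sum_{j=0}^{d-1}\frac{\{\log(1/\omega(h))\}^j}{j!},
$$
and $\log V_h\sim\log\omega(h)$. For each rational $\alpha$, the sign of $\omega(h)-h^\alpha$ is constant near $0$ by (T1). So $\log\omega(h)/\log h$ has a limit in $[0,\infty]$. The bound $V_h\le(2h)^d$ gives $\lambda\ge d$.

**Part (b). The equivalences.**

*Step (i). A finite exponent implies doubling.* Choose an integer $A>\lambda$, so that $V_h\ge h^A$ for small $h$. Let
$$
W_h=\{y\in\mathcal V_h^*:\min_iy_i\ge h^{A+1}\}.
$$
Then $\mathrm{Leb}(W_h)\ge V_h-dh^{A+1}\ge V_h/2$ for small $h$.

We claim that $2^{-A-2}W_h\subset\mathcal V^*_{h/2}$ for small $h$. If not, (T1) and (T3) give a definable $y(h)\in W_h$ with $2^{-A-2}y(h)\notin\mathcal V^*_{h/2}$ for all small $h$. Each function $h^{-A-2}y_i(h)$ tends to infinity as $h\to0$, so it is nonincreasing near $0$. Thus $y_i(h/2)\ge2^{-A-2}y_i(h)$. Since $y(h/2)\in\mathcal V^*_{h/2}$, this contradicts Lemma B.1.

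The claim gives $V_{h/2}\ge2^{-d(A+2)-1}V_h$.

*Step (ii). Doubling implies $\mathbf{PBM}_m$.* For small $h$, Theorem 3.1 yields
$$
\int_{\mathcal V_h}p^2\ge c^3p(0)^2V_{h/2}\gtrsim p(0)^2V_h .
$$
The remaining $h\le h^*$ are covered because the integral is nondecreasing in $h$ and $V_h\le V_{h^*}$.

*Step (iii). $\mathbf{PBM}_{2d}$ implies a finite exponent.* Take $p(u)=\prod_j(1-u_j^2/h^2)$. Then $0\le p\le1$ on $\mathcal V_h$, and $p\le2\epsilon$ on $\mathcal V_h\setminus\mathcal V_{(1-\epsilon)h}$. Hence
$$
1\le C\bigl(V_{(1-\epsilon)h}/V_h+4\epsilon^2\bigr).
$$
For a small fixed $\epsilon$ this gives $V_{(1-\epsilon)h}\ge V_h/(2C)$. Iterating bounds $V_h$ below by a power of $h$.

**Part (c). Subanalytic domains.** By Comte, Lion and Rolin (2000), the volume of a globally subanalytic family of bounded sets is a polynomial in finitely many globally subanalytic functions of the parameter and their logarithms. In one variable, such functions have convergent Puiseux expansions at $0^+$. So $V_h=\sum_j\psi_j(h)\{\log(1/h)\}^j$ for small $h$, a finite sum with convergent Puiseux series $\psi_j$. Its leading term has the stated form. ∎

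## Appendix C. Proofs of Section *Main results*

### C.1. Proof of Proposition 4.1

Since $m(s)\le m$, the kernel reproduces $q$. The bias is therefore
$$
\int K(u)\{f(t+u)-q(u)\}\,du,
$$
which is at most $BL(2h)^s$ in absolute value. The variance is at most
$$
n^{-1}F\|K\|_\infty\|K\|_1\le FB^2/(nV_h).\qquad∎
$$

### C.2. Proof of Proposition 4.2

Choose a smooth $\phi$ supported in $\Delta$, with $0\le\phi\le1$ and $\phi(0)=1$. There is $C_\phi$ such that $|\phi(v)-T_u\phi(v)|\le C_\phi\|v-u\|^s$ for all $u,v$. For $0<\epsilon\le L/C_\phi$, set
$$
f_1(t+u)=\bigl[a+\epsilon h^s\{\phi(u/h)-c_h\}\bigr]\mathbf 1_{\mathcal V_{h^*}}(u),
\qquad c_h=a\int_{\mathcal V_h}\phi(u/h)\,du\le aV_h .
$$
For small $h$, this is a density in $\mathcal H_a(s,L)$, and $f_1(t)-f_0(t)\ge\epsilon h^s/2$. Moreover $\chi^2(f_1\|f_0)\le\epsilon^2h^{2s}V_h/a$. The likelihood ratio of the two $n$-samples thus has $L^2$ norm under $f_0$ at most
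$$
I=\exp\{\epsilon^2nh^{2s}V_h/(2a)\}.
$$
By Cauchy–Schwarz, $|\mathsf E_{f_1}\tilde f-f_0(t)|\le I\,R_n(\tilde f,f_0)$. Consequently
$$
R_n(\tilde f,f_1)+I\,R_n(\tilde f,f_0)\ge\epsilon h^s/2 .
$$
For (a), take $h=h_n$, so that $I$ is constant. For (b), take $h=h_{n/\log n}$ and $\epsilon^2\le a\gamma$. Then $I\le n^{\gamma/2}$, and
$$
R_n(\tilde f,f_1)\ge(\epsilon/2-n^{-\gamma/2})\,\rho_{n/\log n}(s).\qquad∎
$$

### C.3. Proof of Proposition 4.5

**Lemma C.1 (Outer approximation).** *Let $E\subset\mathbb R^d$ be a compact definable set of dimension $d$, and let $N\ge1$. For all large $k$ there is $A\in\mathcal A_k$ with $E\subset A$ and $\mathrm{Leb}(A\setminus E)\le k^{-N}$.*

*Proof.* Fix an integer $\ell>dN$. Let $\varphi_1,\dots,\varphi_M$ be the maps that (T5) provides for $E$. Divide $(0,1)^d$ into $j^d$ equal cubes, where $j=\lfloor(k/M)^{1/d}\rfloor$. On each cube, replace each $\varphi_i$ by its Taylor polynomial of degree $\ell-1$ at the centre, and rescale the cube to $\Delta$.

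The uniform error is $O(j^{-\ell})$ and the coefficients are bounded. Rounding them to $2^{-k}\mathbb Z$ adds $O(2^{-k})$. We obtain at most $k$ maps $P_i$, which we repeat if necessary, such that $\bigcup_iP_i(\Delta)$ is within Hausdorff distance $e_k=O(k^{-\ell/d})$ of $E$.

Choose $\delta\in2^{-k}\mathbb Z\cap[e_k,e_k+2^{-k}]$, and let $A=\bigcup_iP_i(\Delta)+\delta\Delta$. For large $k$ we have $A\in\mathcal A_k$, and
$$
E\subset A,\qquad A\setminus E\subset\partial E+(e_k+\delta)\Delta .
$$
By (T4) and (T5), $\partial E$ is a finite union of Lipschitz images of cubes of dimension less than $d$. The last set therefore has volume $O(e_k+\delta)=O(k^{-\ell/d})$, which is at most $k^{-N}$ for large $k$. ∎

By Lemma 2.1, we can choose $r_0\le1\wedge h^*$ such that $\mathcal V_{r_0}$ is definable and $f\ge b/2$ on $t+\mathcal V_{r_0}$ for all $f\in\Sigma_b(s,L)$.

**Part (a). Missing volume.** Let $r\le r_0$ and $A\in\mathcal A_k$, and suppose that $\mathrm{Leb}(\mathcal V_r\setminus A)>\mathrm{pen}(k)/2$. The probability that no point $X_i-t$, $i\le n_1$, falls in $\mathcal V_r\setminus A$ is at most
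$$
\exp\{-n_1b\,\mathrm{pen}(k)/4\}\le\exp\{-bk^{d+2}(\log n)^2/12\}.
$$
Sum over $r\in\mathcal G_n$, $k\ge1$ and $A\in\mathcal A_k$. Since $\log\#\mathcal A_k\le C_dk^{d+2}$, the sum is at most $n^{-5}$ for large $n$. Outside an event of this probability, for every $r\le r_0$, the selected index $\hat k$ satisfies
$$
x:=\mathrm{Leb}(\mathcal V_r\setminus\hat E_r)\le\mathrm{pen}(\hat k)/2 .
$$

**Part (b). Excess volume.** Put $y=\mathrm{Leb}(\hat E_r\setminus\mathcal V_r)$. Apply Lemma C.1 to $\mathcal V_{r_0}$, with $N>(d+2)/\varepsilon$ and $k=\lceil n^{1/N}\rceil$. The resulting set $A$ is almost surely admissible for every $r\le r_0$, and $\mathrm{Leb}(A\cap r\Delta)\le V_r+1/n$. By minimality,
$$
V_r-x+y+\mathrm{pen}(\hat k)\le V_r+1/n+\mathrm{pen}(k).
$$
Together with Part (a), this gives $x+y\le1/n+\mathrm{pen}(k)\le n^{\varepsilon-1}$ for large $n$. ∎

### C.4. Proof of Theorem 4.6

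Let $\Omega_n$ be the event of Proposition 4.5, and put $\eta=n^{\varepsilon-1}$ and $\bar h=h_0\wedge(r_0/4)$. Write $\mathsf E'$ for expectation conditional on the first $n_1$ observations, and set $S_v=\mathsf E'\hat S_v$.

**Lemma C.2 (Kernels on estimated neighbourhoods).** *Let $s\le m+1$ and $v\in\mathcal G_n$. The following hold on $\Omega_n$.*

*(a) If $h\le\bar h$ and $2\eta/c\le v\le V_h$, then $\hat r(v)\le4h$.*

*(b) If $\hat r(v)\le r_0$, then $S_v\le BF$ and*
$$
|\mathsf E'\hat f_v-f(t)|\le BL\,\hat r(v)^s+BF\eta/v .
$$

*Proof.* For (a), note that $2h\ge(2h)^d\ge V_h\ge1/n$. Hence there is $r\in\mathcal G_n$ with $2h\le r<4h\le r_0$. By Theorem 3.1, every $p\in\mathcal P_m$ satisfies
$$
\mathrm{Leb}\{u\in\hat E_r:|p(u)|\ge c|p(0)|\}\ge cV_h-\eta\ge cv/2 .
$$
Proposition 3.3 gives a kernel of level $v$ on $\hat E_r$.

For (b), write $r=\hat r(v)$. The kernel reproduces $q$ on $\hat E_r$, and $f(t+\cdot)$ vanishes on $\hat E_r\setminus\mathcal V_r$. Thus
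$$
\mathsf E'\hat f_v-f(t)=\int_{\hat E_r\cap\mathcal V_r}K_v\,\{f(t+\cdot)-q\}-\int_{\hat E_r\setminus\mathcal V_r}K_v\,q .
$$
Bound the first integral using $\|K_v\|_1\le B$, and the second using $\|K_v\|_\infty\le B/v$ and $|q|\le F$. Finally, $S_v\le F\|K_v\|_1$. ∎

Write $\rho=\rho_n(s)$. Since $\lambda<\infty$, we can fix $\varepsilon>0$ with $\rho\le n^{-\varepsilon}$ for large $n$.

Let $v$ be the largest element of $\mathcal G_n$ not exceeding $V_{h_n}=1/(n\rho^2)$. Then $nv\ge\rho^{-2}/2$, so $\eta/v\le2n^\varepsilon\rho^2\le2\rho$, which tends to zero. On $\Omega_n$, Lemma C.2(a) gives $\hat r(v)\le4h_n$ for large $n$. By the choice of $\tilde v$,
$$
\hat r(\tilde v)^s+(n\tilde v)^{-1/2}\le(4^s+\sqrt2)\,\rho .
$$
In particular, $\hat r(\tilde v)\le r_0$ for large $n$, and $\eta/\tilde v\lesssim n^\varepsilon\rho^2\le\rho$.

The level $\tilde v$ depends only on the first $n_1$ observations. By Lemma C.2(b), the conditional bias of $\hat f_{\tilde v}$ is $O(\rho)$. Its conditional variance is at most $BS_{\tilde v}/(n_2\tilde v)=O(\rho^2)$.

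For $n\ge F$, truncation does not increase the error and keeps it below $n$. The complement of $\Omega_n$ therefore contributes at most $n^{-3}=O(\rho^2)$ to the squared risk. ∎

### C.5. Proof of Theorem 4.7

Use Proposition 4.5 with $\varepsilon=\kappa/2$. For every retained level $v$,
$$
\eta/v\le n^{-\kappa/2},\qquad\eta/v\le(nv)^{-1/2},\qquad\sigma_v^2\le n^{-\kappa}\log n .
$$

**Part (a). Bias.** Choose an admissible $h$ at which the expression defining $\Psi_n$ is at most $2\Psi_n$. Since $\Psi_n\to0$, we have $h\le\bar h$ and $V_h\le1$ for large $n$.

Let $\bar v$ be the largest element of $\mathcal G_n$ not exceeding $V_h$. It is retained, because $\bar v>V_h/2\ge n^{\kappa-1}$. For retained $v\le\bar v$, put
$$
h(v)=\min\{h':V_{h'}\ge v\}\le h,\qquad\beta(v)=BL\{4h(v)\}^s .
$$
The function $\beta$ is nondecreasing, and $\beta(\bar v)+\sigma_{\bar v}\lesssim\Psi_n$. On $\Omega_n$ and for large $n$, Lemma C.2 gives
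$$
S_v\le BF,\qquad|\mathsf E'\hat f_v-f(t)|\le\beta(v)+\sigma_v .\tag{C.1}
$$

**Part (b). Concentration.** Conditionally on the first $n_1$ observations, the summands of $\hat f_v$ and $\hat S_v$ are i.i.d. They are bounded by $B/v$ and have second moment at most $BS_v/v$. By Bernstein's inequality, each of the two averages is within
$$
\sqrt{20BS_v}\,\sigma_v+10B\sigma_v^2
$$
of its conditional mean, except with probability $2n^{-5}$.

Let $\Omega_n'$ be the event that $\Omega_n$ occurs and these bounds hold for all retained $v\le\bar v$. It has probability at least $1-n^{-4}$ for large $n$.

Since $\sigma_v\to0$ uniformly, on $\Omega_n'$ we have $|\hat S_v-S_v|\le1$ for large $n$, and then
$$
|\hat f_v-\mathsf E'\hat f_v|\le5\sqrt{B(1+\hat S_v)}\,\sigma_v\le\hat\tau_v-2\sigma_v .
$$
Combined with (C.1), this yields
$$
|\hat f_v-f(t)|\le\hat\tau_v+\beta(v)-\sigma_v,\qquad\hat\tau_v\lesssim\sigma_v .\tag{C.2}
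$$

**Part (c). Selection.** We work on $\Omega_n'$ and ignore the truncation, which only reduces the error. The retained levels $v\le\bar v$ with $\beta(v)\le\sigma_v$ form an initial segment. By (C.2), $f(t)\in I_v$ for each of them.

Suppose first that the segment is nonempty, with largest element $v_*$. Then $\hat v\ge v_*$, so $\hat f$ and $f(t)$ both lie in $I_{v_*}$, and $|\hat f-f(t)|\lesssim\sigma_{v_*}$. If $v_*=\bar v$, this is $O(\Psi_n)$. Otherwise $2v_*\le\bar v$, and
$$
\sigma_{v_*}=\sqrt2\,\sigma_{2v_*}<\sqrt2\,\beta(2v_*)\le\sqrt2\,\beta(\bar v)\lesssim\Psi_n .
$$

Suppose now that the segment is empty, and let $v_0$ be the smallest retained level. Then $\sigma_{v_0}<\beta(v_0)$ and $\hat f\in I_{v_0}$. By (C.2),
$$
|\hat f-f(t)|\le2\hat\tau_{v_0}+\beta(v_0)\lesssim\beta(\bar v)\lesssim\Psi_n .
$$

Outside $\Omega_n'$ the error is at most $n$. This contributes at most $n^{-2}=O(\Psi_n^2)$ to the squared risk. ∎

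### C.6. Proof of Corollary 4.8

For $h=h_{n/\log n}$, Proposition 3.4(a) gives
$$
V_h=h^{-2s}\frac{\log n}{n}=n^{2s/(2s+\lambda)-1+o(1)} .
$$
This exceeds $2n^{\kappa-1}$ for large $n$, so $\Psi_n\le2\rho_{n/\log n}(s)$.

For the converse, note that $s'/(2s'+\lambda)>s/(2s+\lambda)$. Since $f_0\in\mathcal H_a(s',L')$, the estimator satisfies the hypothesis of Proposition 4.2(b) for some $\gamma>0$ and all large $n$. ∎

## Appendix D. Proofs of Section *Examples and limits of the theory*

### D.1. Proof of Proposition 5.1

Translate so that $t=0$. By (T5), $M$ is the union of the images of finitely many definable $C^1$ maps $\varphi_i$ on $(0,1)^k$ with bounded derivatives. By (T3), we can select definably, for each point of $M$, one pair $(i,x)$ with $\varphi_i(x)$ equal to that point. Let $U_i$ be the set of selected $x$ with index $i$. Let $J_i$ be the $k$-dimensional Jacobian of $\varphi_i$, which is bounded and definable.

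By the area formula, $\mu$ is the image of Lebesgue measure on a disjoint union $Y$ of translates of the sets
$$
\{(x,w):x\in U_i,\ 0<w<J_i(x)\},
$$
under the definable map $\pi$ that sends $(x,w)$ to $\varphi_i(x)$. Hence (B.1) applies.

The measure $\mu$ has no atoms, so $V_h\to0$ and the proof of Proposition 3.3 holds with $\mu$ in place of Lebesgue measure.

By (T4), a definable set has positive Lebesgue measure exactly when it has an interior point. The set of $h$ for which $\{y\in Y:\|\pi(y)\|=h\}$ has positive measure is therefore definable. It is also countable, hence finite. So $V_h$ is continuous for small $h>0$, and $h_n$ is well defined.

Polynomials in $\mathcal P_{m(s)}$, taken modulo those vanishing $\mu$-almost everywhere on $\mathcal V_{h^*}$, form a finite-dimensional space. The argument of Appendix A.1 then bounds $f$ uniformly, $\mu$-almost everywhere on $\mathcal V_{h^*}$. The proofs of Propositions 4.1 and 4.2 use no other property of the reference measure. ∎
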